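# Diffusion matrix estimation for high-dimensional Lévy processes with an unknown time change

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional Lévy process is run on an independent random clock and sampled at discrete times. Neither the clock nor its law is known. We show that the law of a single increment still determines the diffusion matrix $\Sigma$ up to a scalar factor, which in general cannot be identified. We construct a fully data-driven estimator of $\Sigma/\operatorname{tr}\Sigma$ and prove an oracle inequality that holds conditionally on the clock, with constants free of the dimension. Together with matching lower bounds, it yields the minimax rate for general clocks, up to logarithmic factors, in a single formula. In particular, the polynomial and logarithmic rates previously obtained for a known time change and jumps of a given activity are attainable without that knowledge.

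## 1. Introduction

Time-changed Lévy processes $X_{\mathcal T(t)}$ are a standard way of combining jumps with stochastic volatility, see Carr et al. [6]. In a multivariate model, the diffusion matrix $\Sigma$ of $X$ carries the correlations and principal components of the continuous part. The clock $\mathcal T$ represents business time and is not observed.

Belomestny and Trabs [3] estimated a low-rank $\Sigma$ from low-frequency data when the law of the clock is known. They motivated this assumption by showing that different pairs $(X,\mathcal T)$ can generate the same observations. Their proposal for an unknown law requires direct observations of the clock. The one general identification result known to us, by Belomestny [1], assumes independent coordinates and so forces $\Sigma$ to be diagonal. It has thus remained unclear what can be learnt about $\Sigma$ when the clock is latent.

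Related work treats other settings. Belomestny and Schoenmakers [2] estimate the law of the clock when $X$ is known, and Bull [5] estimates the clock from high-frequency data. For a deterministic clock, minimax rates in the presence of jumps are due to Jacod and Reiß [9] and Papagiannouli [12]. A high-dimensional deconvolution counterpart is studied in [4]. Without jumps and drift the increments are elliptically distributed, and Tyler's estimator [16] recovers $\Sigma$ up to scale. Jumps destroy this symmetry.

We show that ignorance of the clock costs exactly one scalar.

1. For any Lévy process with $\Sigma\ne0$ and any independent clock, $\Sigma/\operatorname{tr}\Sigma$ is identified (Theorem 2.1).
2. One estimator, without tuning parameters, satisfies a dimension-free oracle inequality. No stationarity, mixing or moment condition is needed (Theorem 3.1).
3. Up to logarithmic factors this estimator attains the minimax rate, which we compute for general laws of the clock. The lower bounds hold even when the law is known (Theorem 4.1).
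4. For clocks such as the integrated CIR process, a variant attains the exact logarithmic rate. Here even observing the clock would not help (Theorem 4.4).

The polynomial rates of [3] were proved for independent clock increments and under a side condition on the parameters, whose necessity was left open in [3, Remarks 4.5]. For the normalised matrix, neither restriction is needed.

The idea is that a time change relabels the level sets of the characteristic exponent without moving them. At high frequencies these sets are close to ellipsoids with the shape of $\Sigma$, so we estimate one of them. To reduce the variance we discard large increments, in the spirit of Mancini [11], using a flat-top weight, cf. [13]. The ellipsoid is fitted by least absolute deviations, as in robust phase retrieval [8], and the frequency is chosen by the method of Goldenshluger and Lepski [7]. The lower bounds build on the device of [9] and [3] of hiding a Gaussian perturbation behind jumps.

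Section 2 describes the model and settles identification. Sections 3 and 4 contain the oracle inequality and the rates, and Section 5 discusses extensions. Proofs are given in Sections 6 and 7 and in the appendix.

## 2. Main setup

Let $X$ be a Lévy process in $\mathbb R^d$ with triplet $(\Sigma,\gamma,\nu)$ and $\Sigma\neq0$. Let $\mathcal T$ be a non-decreasing process independent of $X$. We observe
$$Y_j=X_{\mathcal T(j)}-X_{\mathcal T(j-1)},\qquad j=1,\dots,n,$$
but not the durations $T_j=\mathcal T(j)-\mathcal T(j-1)$. Almost surely $T_j=0$ if and only if $Y_j=0$. Such observations can be dropped, so we assume $T_j>0$.

Write $\mathbb Ee^{i\langle u,X_t\rangle}=e^{-t\psi(u)}$ and $q(u)=\langle u,\Sigma u\rangle$. The Lévy–Khintchine formula gives (cf. [14])
$$\operatorname{Re}\psi(u)\ge q(u)/2,\qquad \lim_{s\to\infty}\psi(su)/s^2=q(u)/2.\tag{2.1}$$
If $T_j$ has Laplace transform $\mathscr L$, then $Y_j$ has characteristic function $\varphi=\mathscr L\circ\psi$.

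**Theorem 2.1.** *Let $X,\tilde X$ be arbitrary Lévy processes with non-zero diffusion matrices $\Sigma,\tilde\Sigma$. Let $T,\tilde T>0$ be random variables independent of $X$ and $\tilde X$, respectively. If $X_T$ and $\tilde X_{\tilde T}$ have the same law, then $\tilde\Sigma=c\Sigma$ for some $c>0$.*

**Example 2.2.** The factor cannot be removed, even by requiring $\mathbb E\mathcal T(t)=t$. Take $c\in(0,1)$, a standard Poisson process $N$ and $\mathcal T(t)=ct+(1-c)N_t$. Then $X_{\mathcal T(t)}$ is itself a Lévy process, with diffusion matrix $c\Sigma$, run on the deterministic clock $t$.

Thus the rank, eigenspaces, eigenvalue ratios and correlations of $\Sigma$ are identified, while its scale is not. From now on we choose the unit of business time so that $\operatorname{tr}\Sigma=1$.

**Assumption A.** We have $\operatorname{tr}\Sigma=1$ and, for some $\beta\in[0,2)$ and $A\ge1$,
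$$|\gamma|\le A,\qquad \int(|x|^\beta\wedge1)\,\nu(dx)\le A .$$

This is the multivariate form of the class in [9]. Our $\beta$ corresponds to $-s$ in [3]. We write $\|\cdot\|_2$ for the Frobenius norm, $\mu$ for the standard Gaussian measure on $\mathbb R^d$, and
$$L=\log n,\qquad \delta=1/3000 .$$

## 3. The estimator and an oracle inequality

For a bounded function $\hat q:\mathbb R^d\to[0,\infty)$, solve the convex problem
$$\hat M\in\operatorname*{arg\,min}_{M\succeq0}\int|\hat q(a)-\langle a,Ma\rangle|\,\mu(da).$$
Put $\operatorname{Fit}(\hat q)=\hat M/\operatorname{tr}\hat M$, or $I/d$ if $\hat M=0$. It remains to find a function $\hat q$ that is nearly proportional to $q$.

Define the weight and the truncated empirical characteristic function
$$w(y)=\frac1{1+n^{-2}e^{|y|^2/L^4}},\qquad \hat\varphi(s,a)=\frac1n\sum_{j=1}^n\cos(s\langle a,Y_j\rangle)\,w(sY_j),$$
for $s$ in the grid $\mathcal S=\{e^{i/n}:0\le i\le nL^2\}$. The radius of the level set at height $y$ in direction $a$ is estimated by
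$$R(y,a)=\max\{s\in\mathcal S:\hat\varphi(s,a)\ge y\},$$
with $\max\emptyset=1$.

For $U\in\mathcal U=\{e^i:0\le i\le L^2\}$, let $\ell_U$ be the largest number with $\mu\{a:\hat\varphi(U,a)\ge3\ell_U\}\ge1-\delta$. If $\ell_U>0$, set
$$\hat q_U(a)=\exp\Big(-\frac2{\ell_U}\int_{\ell_U}^{2\ell_U}\log R(y,a)\,dy\Big),\qquad \hat\Sigma_U=\operatorname{Fit}(\hat q_U),$$
$$\hat\sigma(s)=\sqrt{\frac{\hat\varphi(s,0)+1/n}{n}},\qquad \hat\varepsilon_U=\min\Big\{2,\frac{L^4\hat\sigma(U)}{\ell_U}\Big\}.$$
If $\ell_U\le0$, set $\hat\Sigma_U=I/d$ and $\hat\varepsilon_U=2$. Our estimator is $\hat\Sigma=\hat\Sigma_{\hat U}$, where $\hat U$ minimises
$$\operatorname{crit}(U)=\hat\varepsilon_U+\max_{V\in\mathcal U,\,V\ge U}\big(\|\hat\Sigma_V-\hat\Sigma_U\|_2-\hat\varepsilon_V-\hat\varepsilon_U\big)_+ .$$
It uses nothing but the data. Its accuracy is governed by the two functions
$$F_n(t)=\frac1n\sum_{j=1}^n\mathbf 1_{\{T_j\le t\}},\qquad G_n(t)=\frac1n\sum_{j=1}^n\det\Big(I+\frac{T_j}t\Sigma\Big)^{-1/2}.$$

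**Theorem 3.1.** *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let $d$ be arbitrary and grant Assumption A. Conditionally on any realisation of the clock with $\min_jT_j\ge e^{-L^2}$, we have with probability at least $1-1/n$*
$$\|\hat\Sigma-\Sigma\|_2\le L^5\inf_{0<t\le1}\Big\{A^2t^{1-\beta/2}+\frac1{F_n(t)}\sqrt{\frac{G_n(L^5t)}n}\Big\}.$$

The first term is the bias caused by jumps at time scale $t$. In the second, $F_n$ is the proportion of increments that are short, and $G_n$ bounds the proportion that look short. The larger the rank of $\Sigma$, the less likely a long increment is to end near the origin. This explains the gain with the rank observed in [3].

## 4. Convergence rates

Fix $k\ge2$, $\beta$ and $A$. For $d\ge k$, let $\mathfrak S_k$ be the class of triplets that satisfy Assumption A and whose ordered eigenvalues obey $\sum_{i\ge k}\lambda_i(\Sigma)\ge1/(2k)$. This says that $\Sigma$ has rank at least $k$ in a stable way. Any smaller positive constant could replace $1/(2k)$.

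For a law $\pi$ on $(0,\infty)$ and $T\sim\pi$, put
$$F(t)=\mathbb P(T\le t),\qquad G(t)=\mathbb E\big[(1\wedge t/T)^{k/2}\big],\qquad \bar G(t)=\mathbb E\big[(t/T)^{k/2}\mathbf 1_{\{T\ge t\}}\big],$$
and define
$$\rho_n(\pi)=1\wedge\inf_{0<t\le1}\Big\{t^{1-\beta/2}+\frac1{F(t)}\sqrt{\frac{G(t)}n}\Big\}.$$
We say that $\pi$ has *no gaps* if $\bar G(t)\ge G(t)/L^3$ for all $t\in[e^{-L^2},1/L]$. The law $\pi$ may depend on $n$, so high-frequency sampling is included.

**Theorem 4.1.** *For all sufficiently large $n$, uniformly in $d\ge k$ and in laws $\pi$ with $F(e^{-L^2})\le n^{-2}$, the following holds.*

*(i) Let the $T_j$ have law $\pi$ and be independent, or $\alpha$-mixing at a fixed geometric rate. Then*
$$\sup_{\mathfrak S_k}\mathbb P\big(\|\hat\Sigma-\Sigma\|_2>L^{2k+6}\rho_n(\pi)\big)\le 2/L .$$

*(ii) Let the $T_j$ be i.i.d. with a law $\pi$ that has no gaps. Then every estimator $\bar\Sigma$, even one using $\pi$, satisfies*
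$$\sup_{\mathfrak S_k}\mathbb P\big(\|\bar\Sigma-\Sigma\|_2\ge L^{-6k-7}\rho_n(\pi)\big)\ge1/3 .$$

*(iii) For every $\pi$ there is a law $\pi'$ without gaps whose distribution function satisfies $F/2\le F'\le F$.*

Changing $F$ within a factor of two changes $\rho_n$ by at most a factor of two. Hence, for each $\pi$ as in the theorem, the minimax rate over i.i.d. clocks with $F/2\le F'\le F$ is $\rho_n(\pi)$ up to logarithmic factors. The same estimator attains all these rates in all dimensions.

**Corollary 4.2.** *Let $\pi$ be fixed with $F(t)\asymp t^\eta$ on $(0,1]$ for some $\eta>0$, as for exponential or gamma durations. Whether or not $\pi$ is known, the minimax rate over $\mathfrak S_k$ for i.i.d. durations is, up to logarithmic factors,*
$$n^{-\frac{2-\beta}{2(2-\beta)+4\eta-(2\eta\wedge k)}}.$$
*The estimator $\hat\Sigma$ also attains this rate for geometrically $\alpha$-mixing durations.*

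*Proof.* We have $G(t)\asymp t^{\eta\wedge(k/2)}$, with an extra logarithm if $k=2\eta$. Minimising over $t$ gives the rate. For a large constant $K$ and $t\le1/K$,
$$\bar G(t)\ge K^{-k/2}\big(F(Kt)-F(t)\big)\gtrsim F(t).$$
Since $G\le F+\bar G$, the law $\pi$ has no gaps for large $n$. ∎

**Remarks 4.3.**

(i) The exponent is that of [3, Corollary 4.4], where the clock has a known law and $2-\beta>2\eta\wedge k$ is assumed. For $k<2\eta$, the lower bound in [3, Theorem 4.6] requires $s\ge k$ and thus covers no $\beta\ge0$.

(ii) If all durations are of order $\Delta\to0$, then $\rho_n\asymp\Delta^{1-\beta/2}+n^{-1/2}$. For $\Delta=1/n$ this is the rate of [9], up to a logarithm.

When short durations are exponentially rare, the rate is itself logarithmic and Theorem 4.1 is too coarse. Here a simpler version of the estimator is exactly rate-optimal. Let $\varphi_n(u)=n^{-1}\sum_je^{i\langle u,Y_j\rangle}$, let $\mathcal S'=\{\exp(in^{-1/8}):i\ge0\}\cap[1,n]$, and define
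$$\tilde R(a)=\max\{s\in\mathcal S':|\varphi_n(sa)|\ge n^{-1/4}\},\qquad \check\Sigma=\operatorname{Fit}(\tilde R^{-2}).$$

**Assumption B.** The sequence $(T_j)$ is stationary with summable $\alpha$-mixing coefficients. Its Laplace transform has no zeros in $\{\operatorname{Re}z>0\}$, and $-\log\mathscr L(x)\asymp x^\eta$ on $[1,\infty)$ for some $\eta\in(0,1]$.

Infinitely divisible laws have no such zeros. Assumption B therefore covers equidistant sampling ($\eta=1$) and the stationary integrated CIR process ($\eta=1/2$), cf. [3, Examples 2.1].

**Theorem 4.4.** *Fix a clock satisfying Assumption B and put $r_n=(\log n)^{-(2-\beta)/(2\eta)}$. There are constants $c,C>0$, independent of $d\ge2$, such that*
$$\sup\mathbb P\big(\|\check\Sigma-\Sigma\|_2>Cr_n\big)\to0,\qquad \liminf_{n\to\infty}\,\inf_{\bar\Sigma}\,\sup\mathbb P\big(\|\bar\Sigma-\Sigma\|_2\ge cr_n\big)\ge1/3 .$$
*The suprema are over all triplets satisfying Assumption A. The infimum includes estimators that also observe $T_1,\dots,T_n$.*

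## 5. Discussions and extensions

### 5.1. Recovering the scale

In Example 2.2, subordination creates simultaneous jumps in all coordinates. Excluding them for a single pair of coordinates restores the scale. Unlike in [1], the matrix $\Sigma$ need not be diagonal.

**Proposition 5.1.** *In the situation of Theorem 2.1, suppose that $X_1,\tilde X_1$ are integrable and that $\mathbb ET=\mathbb E\tilde T=1$. Suppose that the upper left $2\times2$ block of $\Sigma$ is invertible, and that in each process the first two coordinates never jump together. Then $\tilde\Sigma=\Sigma$, and $T,\tilde T$ have the same law.*

### 5.2. Scope

The dimension enters Theorem 3.1 only through $A$. The directional condition $\sup_{|h|=1}\int|\langle h,x\rangle|^\beta\nu(dx)\le C_\nu$ of [3] implies our jump condition with $A=1\vee dC_\nu$. We make no claim of optimality in $d$ for that class. Nor do we treat the faster rates of [3] for finite jump measures with smooth densities.

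The logarithmic factors and $n_0$ have not been optimised, and integrals with respect to $\mu$ are treated as exact.

## 6. Proof of the oracle inequality

In this section we condition on the clock, so the $Y_j$ are independent. Constants hidden in $\lesssim$ are absolute, and $n$ exceeds an absolute constant.

### 6.1. Fitting a quadratic form

**Lemma 6.1.** *Suppose that $|\hat q-\theta q|\le\varepsilon\theta q$ outside a set $B$ with $\mu(B)\le2\delta$, for some $\theta>0$. Then $\|\operatorname{Fit}(\hat q)-\Sigma\|_2\le72\varepsilon$.*

*Proof.* By scaling we may take $\theta=1$. Put $H=\hat M-\Sigma$ and $p(a)=\langle a,Ha\rangle$. Gaussian hypercontractivity [10, Theorem 5.10] gives $\|p\|_{L^4(\mu)}\le3\|p\|_{L^2(\mu)}$. By Hölder's inequality, $\|p\|_{L^2}\le9\|p\|_{L^1}$, and hence
$$\int_B|p|\,d\mu\le9\sqrt{2\delta}\,\|p\|_{L^1}\le\tfrac14\|p\|_{L^1}.$$
Minimality of $\hat M$ and $\int q\,d\mu=1$ yield
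$$0\ge\int\big(|\hat q-q-p|-|\hat q-q|\big)d\mu\ge\int_{B^c}|p|\,d\mu-2\varepsilon-\int_B|p|\,d\mu\ge\tfrac12\|p\|_{L^1}-2\varepsilon .$$
Therefore $2\|H\|_2^2+(\operatorname{tr}H)^2=\|p\|_{L^2}^2\le(36\varepsilon)^2$. It remains to note that $\|\operatorname{Fit}(\hat q)-\hat M\|_2\le|\operatorname{tr}H|$. ∎

### 6.2. The bias

For $N\sim\mathcal N(0,\Gamma)$, $z\in\mathbb R^d$ and $t>0$, direct integration gives
$$\mathbb Ee^{-|N+z|^2/(2t)}\le\det(I+\Gamma/t)^{-1/2}.\tag{6.1}$$

Decompose $X_t=W_t+bt+Z_t+Z_t'$. Here $W$ is the Brownian part and $Z'$ is the sum of the jumps of norm larger than one. The process $Z$ is the sum of the remaining jumps, compensated if and only if $\beta>1$. Then $|b|\le2A$. Define
$$\|z\|_a^2=|z|^2+\langle a,z\rangle^2,\qquad A(a)=A+\|b\|_a^2+\int_{|x|\le1}\|x\|_a^\beta\,\nu(dx).$$
We have $\int A(a)\mu(da)\le11A^2$, and (6.1) gives $\mu(q\le c)\le\sqrt{ec}$. So there is an absolute constant $c_0>0$ such that
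$$\mathcal A=\{a:c_0\le q(a)\le1/c_0,\ A(a)\le A^2/c_0\}$$
satisfies $\mu(\mathcal A)\ge1-\delta/2$.

The next lemma shows that jumps and truncation together cause a small *relative* error, whatever the duration of the increment.

**Lemma 6.2.** *For $a\in\mathcal A$, $s\ge1$, $t>0$ and $m=ts^2q(a)$,*
$$\big|\mathbb E[\cos(s\langle a,X_t\rangle)w(sX_t)]-e^{-m/2}\big|\lesssim A^2L^2s^{\beta-2}e^{-m/2}+n^{-2}.$$

*Proof.* Extend $w$ to complex arguments $x+i\zeta$ by replacing $|y|^2$ with $|x|^2-|\zeta|^2+2i\langle x,\zeta\rangle$. Suppose $|\zeta|\le L^{5/4}$. If $|x|^2\le4L^5$, the exponential term in the denominator of $w$ has argument at most $4L^{-1/4}\le\pi/2$ in absolute value. Otherwise this term has modulus at least $2$. Thus $w$ is holomorphic on this tube, and
$$|w(x+i\zeta)|\le1,\qquad|1-w(x+i\zeta)|\le n^{-2}e^{|x|^2/L^4}.\tag{6.2}$$

Let $g(z)=\mathbb E[\cos(s\langle a,W_t+z\rangle)w(s(W_t+z))]$. The expectation in the lemma equals $\mathbb Eg(X_t-W_t)$. We use the Gaussian contour shift
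$$\mathbb E[e^{i\langle v,W_t\rangle}f(W_t)]=e^{-tq(v)/2}\,\mathbb Ef(W_t+it\Sigma v)$$
with
$$\vartheta=1\wedge(4L/m),\qquad v=\vartheta sa,\qquad f(y)=e^{i(1-\vartheta)s\langle a,y\rangle}w(s(y+z)).$$
The argument of $w$ acquires the imaginary part $\zeta=\vartheta ts^2\Sigma a$. Since $|\Sigma a|^2\le q(a)$, we have $|\zeta|\le4L/\sqrt{c_0}\le L^{5/4}-1$. The shift is therefore justified by (6.2).

If $m>4L$, we obtain
$$|g(z)|\le e^{-\vartheta^2m/2-\vartheta(1-\vartheta)m}\le e^{-\vartheta m/2}=n^{-2}.$$
Since also $e^{-m/2}\le n^{-2}$, the claim follows.

If $m\le4L$, then $\vartheta=1$ and
$$g(z)=e^{-m/2}\operatorname{Re}\big\{e^{is\langle a,z\rangle}\,\mathbb Ew(s(W_t+z)+i\zeta)\big\}.$$
By (6.2),
$$|g(0)-e^{-m/2}|\le n^{-2}\mathbb Ee^{s^2|W_t|^2/L^4}\le n^{-2}(1-2ts^2/L^4)^{-1/2}\le2n^{-2}.$$
Cauchy's estimates bound the first two derivatives of $w$ in any unit direction by $2$ at the points in question. As $g$ is even, Taylor's formula gives
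$$|g(z)-g(0)|\lesssim e^{-m/2}\big(1\wedge s^2\|z\|_a^2\big).$$
Moreover, $\mathbb E\|Z_t\|_a^\beta\lesssim t\int_{|x|\le1}\|x\|_a^\beta\nu(dx)$, with the convention $0^0=0$. For $\beta\le1$ this follows from subadditivity, and for $\beta>1$ from the Burkholder–Davis–Gundy inequality in Hilbert space. Together with $\mathbb P(Z'_t\neq0)\le tA$ and $t\lesssim L/s^2$, it yields
$$\mathbb E\big[1\wedge s^2\|X_t-W_t\|_a^2\big]\lesssim A(a)\big(t+s^2t^2+ts^\beta\big)\lesssim A^2L^2s^{\beta-2}.\qquad∎$$

### 6.3. Proof of Theorem 3.1

Let $\mathscr L_n(x)=n^{-1}\sum_je^{-xT_j}$ and $\Lambda_a(s)=\mathscr L_n(s^2q(a)/2)$.

*Step 1: concentration.* Put $v(s)=\mathbb E\hat\varphi(s,0)$. Since $w^2\le w$, Bernstein's inequality gives, for each $s$ and $a$ and with probability at least $1-2n^{-3}$,
$$|\hat\varphi(s,a)-\mathbb E\hat\varphi(s,a)|\lesssim\sqrt{Lv(s)/n}+L/n .$$
Take a union bound over $\mathcal S$, then use Fubini's theorem and Markov's inequality in $a$. With probability at least $1-1/n$, the bound holds on all of $\mathcal S$, both for $a=0$ and for every $a$ in a set $\mathcal A'\subseteq\mathcal A$ with $\mu(\mathcal A')\ge1-\delta$. We work on this event.

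The case $a=0$ shows that $v(s)+L/n\asymp\hat\varphi(s,0)+L/n$. With Lemma 6.2 we get, for $a\in\mathcal A'$ and $s\in\mathcal S$,
$$|\hat\varphi(s,a)-\Lambda_a(s)|\le C_1A^2L^2s^{\beta-2}\Lambda_a(s)+C_1L\hat\sigma(s).\tag{6.3}$$

*Step 2: a fixed frequency.* We show that for all $U\in\mathcal U$,
$$\|\hat\Sigma_U-\Sigma\|_2\le b_U+\hat\varepsilon_U,\qquad b_U:=C_2A^2L^4U^{\beta-2}.\tag{6.4}$$
The left side never exceeds $2$. We may therefore assume that $\ell:=\ell_U>0$ and that
$$\Delta:=C_1A^2L^2U^{\beta-2}+C_1L\hat\sigma(U)/\ell$$
satisfies $L^2\Delta\le1/100$. Since $\hat\sigma\ge1/n$ and $\ell\le1$, we then have $\ell\ge1/n$ and $\Delta\ge1/n$.

Fix $a\in\mathcal A'$ with $\hat\varphi(U,a)\ge3\ell$. The excluded directions have measure at most $2\delta$. Because $\hat\sigma$ is non-increasing, (6.3) implies
$$|\hat\varphi(s,a)-\Lambda_a(s)|\le\Delta(\Lambda_a(s)+\ell),\qquad s\in\mathcal S,\ s\ge U.\tag{6.5}$$
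In particular, $\Lambda_a(U)\ge5\ell/2$. On the other hand, $T_j\ge e^{-L^2}$ gives $\Lambda_a(\max\mathcal S)\le\ell/2$. Hence the decreasing function $\chi(y)=\log(2\mathscr L_n^{-1}(y))$ varies by at most $2L^2$ on $[\ell/2,5\ell/2]$.

Let $y\in[\ell,2\ell]$ and $R=R(y,a)$. Then $R\ge U$, and by (6.5) $R$ is not the last grid point. Applying (6.5) at $R$ and at the next grid point yields
$$\Lambda_a(R)\ge y-4\Delta\ell,\qquad\Lambda_a(Re^{1/n})\le y+4\Delta\ell .$$
Equivalently,
$$\chi(y+4\Delta\ell)-2/n\le\log\big(R^2q(a)\big)\le\chi(y-4\Delta\ell).$$
Shifting the argument by $4\Delta\ell$ changes the average of $\chi$ over $[\ell,2\ell]$ by at most $4\Delta\cdot2L^2$. Averaging over $y$ thus gives
$$\Big|\log\frac{\hat q_U(a)}{\theta q(a)}\Big|\le10L^2\Delta,\qquad\theta=\exp\Big(-\frac1\ell\int_\ell^{2\ell}\chi(y)\,dy\Big).$$
The unknown clock enters only through $\theta$, which does not depend on $a$. Lemma 6.1 gives $\|\hat\Sigma_U-\Sigma\|_2\lesssim L^2\Delta$, and (6.4) follows.

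*Step 3: selection.* Since $b_U$ decreases in $U$, (6.4) gives $\operatorname{crit}(U)\le\hat\varepsilon_U+2b_U$. The definition of the criterion also gives
$$\|\hat\Sigma_{\hat U}-\hat\Sigma_U\|_2\le\operatorname{crit}(U)+\operatorname{crit}(\hat U)\le2\operatorname{crit}(U).$$
Consequently,
$$\|\hat\Sigma-\Sigma\|_2\le5b_U+3\hat\varepsilon_U\qquad\text{for all }U\in\mathcal U.\tag{6.6}$$

It suffices to consider $t$ for which the braces in the theorem are at most $2L^{-5}$. Then $F_n(t)\ge1/n$, and some $U\in\mathcal U$ satisfies $t^{-1/2}/e\le U\le t^{-1/2}$. From $w(y)\le\mathbf 1_{\{|y|^2\le4L^5\}}+n^{-2}$ and (6.1) we get $v(U)\lesssim G_n(L^5t)+n^{-2}$. Also $G_n(L^5t)\ge e^{-1/2}F_n(t)\gtrsim1/n$. Hence
$$\hat\sigma(U)\lesssim\sqrt{LG_n(L^5t)/n}\lesssim L^{-9/2}F_n(t).$$
For $a\in\mathcal A'$ we have $\Lambda_a(U)\ge e^{-1/(2c_0)}F_n(t)$, so (6.3) yields $\ell_U\gtrsim F_n(t)$. Therefore
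$$b_U\lesssim L^4A^2t^{1-\beta/2},\qquad\hat\varepsilon_U\lesssim\frac{L^{9/2}}{F_n(t)}\sqrt{\frac{G_n(L^5t)}n}.$$
Inserting these bounds into (6.6) completes the proof. ∎

## 7. Proof of the convergence rates

Constants may now depend on $k,\beta,A$ and the mixing rate. In Section 7.4 they may also depend on the clock. They never depend on $d$.

### 7.1. Theorem 4.1 (i) and (iii)

(i) We may assume $L^{2k+6}\rho_n<2$. Choose $t$ attaining the infimum in $\rho_n$ up to a factor of two.

On $\mathfrak S_k$, the $k$-th elementary symmetric function of the eigenvalues is at least $(2k)^{-k}/k!$. Thus $\det(I+x\Sigma)\gtrsim(1\vee x)^k$, and $\mathbb EG_n(L^5t)\lesssim L^{5k/2}G(t)$. By Markov's inequality, $G_n(L^5t)\lesssim L^{1+5k/2}G(t)$ with probability at least $1-1/L$.

Since $G\ge F$, we have $nF(t)\ge1/(4\rho_n^2)\ge L^3$. The mixing assumption gives
$$\operatorname{Var}(nF_n(t))\le nF(t)+2n\sum_{j\ge1}\big(F(t)\wedge\alpha(j)\big)\lesssim LnF(t).$$
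So $F_n(t)\ge F(t)/2$ with probability $1-O(L^{-2})$. Finally, $\min_jT_j\ge e^{-L^2}$ with probability at least $1-1/n$. Theorem 3.1 now gives the claim.

(iii) Let $T\sim\pi$, and let $\tau$ be independent and uniform on $\{2^{-i}:0\le i\le2L^2\}$. Let $\pi'$ be the equal mixture of the laws of $T$ and $T\vee\tau$. Then $F/2\le F'\le F$. For $t\in[e^{-L^2},1]$, the variable $\tau$ falls in $[t,2t]$ with probability $\gtrsim L^{-2}$. The corresponding functions for $\pi'$ therefore satisfy $\bar G'(t)\gtrsim L^{-2}G(t)\ge L^{-2}G'(t)$. ∎

### 7.2. Two alternatives

We work in $\mathbb R^k$. Choose a real even function $K$ whose Fourier transform $\hat K$ equals $1$ for $|u|\le1$, vanishes for $|u|\ge2$, and is of Gevrey class $2$. Then $D=\frac12(\partial_1^2-\partial_2^2)K$ satisfies $\int D=0$ and $|D(x)|\le Ce^{-c|x|^{1/2}}$.

Let $H=\operatorname{diag}(1,-1,0,\dots,0)$. For $U\ge1$ and $0<\varepsilon\le cU^{\beta-2}$, define symmetric Lévy processes by
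$$\Sigma_0=I,\quad\nu_0(dx)=\varepsilon U^{k+2}D_+(Ux)\,dx,\qquad\Sigma_1=I+\varepsilon H,\quad\nu_1(dx)=\varepsilon U^{k+2}D_-(Ux)\,dx .$$
The two jump measures have the same mass $\lambda\asymp\varepsilon U^2$, and $\int|x|^\beta\nu_i(dx)\le1$ if $c$ is small. Dividing the processes by $\sqrt k$ and appending $d-k$ zero coordinates gives two members of $\mathfrak S_k$. Their diffusion matrices are at distance $\sqrt2\,\varepsilon/k$.

By construction,
$$\psi_1(u)-\psi_0(u)=\tfrac\varepsilon2\langle u,Hu\rangle\big(1-\hat K(u/U)\big).$$
Let $p_t^0,p_t^1$ be the densities at time $t$, and let $g_t$ be the $\mathcal N(0,tI)$ density. We claim that
$$\|p_t^1-p_t^0\|_{L^1}\le Ce^{-ctU^2},\qquad t>0.\tag{7.1}$$

Indeed, the Fourier transform of $p_t^1-p_t^0$ vanishes for $|u|\le U$, so multiplying it by $1-\hat K(2u/U)$ changes nothing. Both densities are convolutions of $g_{t/2}$ with probability measures. The left side of (7.1) is therefore at most $2\|h\|_{L^1}$, where, after rescaling,
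$$\hat h(u)=e^{-tU^2|u|^2/4}\big(1-\hat K(2u)\big).$$
This function vanishes for $|u|\le1/2$. The Sobolev bound $\|h\|_{L^1}\lesssim\|\hat h\|_{H^k}$ gives (7.1) for $tU^2\ge1$. For $tU^2<1$ the claim is trivial.

### 7.3. Theorem 4.1 (ii)

Write $\rho=\rho_n(\pi)\in[n^{-1/2},1]$ and choose
$$t_1^{1-\beta/2}=\rho/L,\qquad U^2=L^9/t_1,\qquad t_0=L^2/U^2,\qquad\varepsilon=\rho L^{-6k-6}.$$
For large $n$ we have $\varepsilon\le cU^{\beta-2}$ and $e^{-L^2}\le t_1\le1/L$. For $t\le t_1$, the definition of $\rho$ gives $\sqrt{G(t)/n}\ge\rho F(t)/2$. Since $\pi$ has no gaps,
$$\frac{F(t)^2}{\bar G(t)}\le\frac{4L^3}{n\rho^2},\qquad e^{-L^2}\le t\le t_1.\tag{7.2}$$
Let $f_i=\int p_t^i\,\pi(dt)$ be the density of one observation.

*Step 1: a lower bound for $f_0$.* Under the first alternative, the jump part $J_t$ is centred with $\mathbb E|J_t|^2\lesssim\varepsilon t$. Jensen's inequality gives $p_t^0(y)=\mathbb Eg_t(y-J_t)\gtrsim g_t(y)$. Moreover, $g_{t'}\ge(t/t')^{k/2}g_t$ for $t'\ge t$. Hence
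$$f_0\gtrsim\bar G(t)\,g_t\qquad\text{for every }t>0.\tag{7.3}$$

*Step 2: an upper bound for $|f_1-f_0|$.* Durations above $t_0$ contribute $O(n^{-2})$ in $L^1$ by (7.1). Durations below $e^{-L^2}$ do so by assumption. For the remaining $t$, write
$$p_t^i=e^{-\lambda t}g_t^i+r_t^i,$$
where $g_t^i$ is the $\mathcal N(0,t\Sigma_i)$ density and $r_t^i$ comes from paths with at least one jump.

On $\{|y|^2\le L^2t\}$ we have $|g_t^1-g_t^0|\lesssim\varepsilon L^2g_t$. Both densities have mass $O(n^{-2})$ elsewhere.

On $\{|y|^2\le t_1\}$, bounding each convolution by the supremum of the jump density gives
$$r_t^i\lesssim t\varepsilon U^{k+2}\le\varepsilon L^2U^k\lesssim\varepsilon L^{2+5k}g_{t_1}.$$
The mass of $r_t^i$ elsewhere is $O(n^{-2})$. Indeed, $\lambda t\le1$, so outside an event of that probability there are at most $L$ jumps, each of norm at most $L^3/U$, and the Brownian part has norm at most $L^2/U$.

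Let $\mathcal D=\{2^{-i}t_1:i\ge0\}\cap[e^{-L^2},t_1]$, a set of at most $2L^2$ points. Since $g_{t'}\le2^{k/2}g_t$ for $t'\in(t/2,t]$, integrating against $\pi$ gives
$$|f_1-f_0|\le e_1+e_2,\qquad e_1=C\varepsilon L^{2+5k}\sum_{t\in\mathcal D}F(t)g_t,\qquad e_2\ge0,\quad\int e_2\lesssim n^{-2}.$$

*Step 3: the Hellinger distance.* Split the integral according to whether $e_1\ge e_2$. The Cauchy–Schwarz inequality, (7.3) and (7.2) then yield
$$\int(\sqrt{f_1}-\sqrt{f_0})^2\le4\int\frac{e_1^2}{f_0}+2\int e_2\lesssim\varepsilon^2L^{8+10k}\max_{t\in\mathcal D}\frac{F(t)^2}{\bar G(t)}+\frac1{n^2}\lesssim\frac1{nL}.$$
The total variation distance between the laws of the two samples therefore tends to zero. Le Cam's two-point bound [15, Theorem 2.2] completes the proof. ∎

### 7.4. Theorem 4.4

*Lower bound.* Use Section 7.2 with $k=2$, $U=C'L^{1/(2\eta)}$ and $\varepsilon=cU^{\beta-2}$. By conditioning on the clock and applying (7.1), the two laws of $(T_j,Y_j)_{j\le n}$ are within total variation distance $Cn\mathscr L(cU^2)$. This tends to zero if $C'$ is large.

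*Upper bound.* The function $\Phi=-\log\mathscr L$ is concave on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(x)\asymp x^\eta$. Comparing $\Phi(x)$ with $\Phi(Kx)$ for a large constant $K$ gives
$$x\Phi'(x)\asymp\Phi(x),\qquad x\ge1.\tag{7.4}$$
The function $-\log|\mathscr L(x+iy)|$ is positive and harmonic for $x>0$, and even in $y$. Harnack's inequality and interior derivative estimates yield
$$\Phi(x)\le-\log|\mathscr L(x+iy)|\le\Phi(x)(1+Cy^2/x^2),\qquad|y|\le x/2 .$$
The first inequality holds for all $y$.

For $a\in\mathcal A$ and $s\ge1$ we have $0\le\operatorname{Re}\psi(sa)-s^2q(a)/2\lesssim s^\beta$ and $|\operatorname{Im}\psi(sa)|\lesssim s^{\beta\vee1}$. Hence, uniformly on $\mathcal A$ as $s\to\infty$,
$$-\log|\varphi(sa)|=\Phi\big(s^2q(a)/2\big)\big(1+O(s^{\beta-2})\big).\tag{7.5}$$

Conditional independence and summable mixing give $\mathbb E|\varphi_n(u)-\varphi(u)|^2\lesssim1/n$. Also $|\mathcal S'|\lesssim Ln^{1/8}$. By Chebyshev's inequality and Fubini's theorem, with probability tending to one,
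$$\max_{s\in\mathcal S'}|\varphi_n(sa)-\varphi(sa)|\le n^{-3/8}$$
for all $a$ in a subset of $\mathcal A$ of measure at least $1-\delta$.

For such $a$, (7.5) first shows that $\tilde R(a)\asymp L^{1/(2\eta)}$. Applied at $\tilde R(a)$ and at the next grid point, it then gives
$$\Phi\big(\tilde R(a)^2q(a)/2\big)=\tfrac L4\big(1+O(r_n)\big).$$
By (7.4), $\tilde R(a)^{-2}=\theta q(a)(1+O(r_n))$ with $\theta=1/(2\Phi^{-1}(L/4))$. Lemma 6.1 finishes the proof. ∎

## Appendix A. Identification

For a general clock, $\mathscr L$ may have zeros close to the curve $s\mapsto\psi(sa)$, so (7.5) is unavailable. We work with the envelope
$$M_a(s)=-\log\sup_{r\ge s}|\varphi(ra)|,$$
which depends only on the law of $X_T$. As before, $\Phi=-\log\mathscr L$. It increases to infinity on $[0,\infty)$.

**Lemma A.1.** *Let $q(a)>0$, $\theta>1$ and $x=s^2q(a)/2$. As $s\to\infty$,*
$$\Phi(x)\le M_a(s)\le\Phi(\theta x)+o(1)\big(\Phi(\theta x)-\Phi(x)\big).$$

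*Proof.* The first inequality follows from (2.1) and $|\mathscr L(z)|\le\mathscr L(\operatorname{Re}z)$. The number $M=M_a(s)$ is finite, because $\mathscr L$ cannot vanish along a non-constant curve in the right half-plane.

Fix a large $p$. By (2.1), for large $s$ the curve $\{\psi(ra):r\ge s\}$ lies in the convex set
$$\{z:\operatorname{Re}z\ge x,\ |\arg z|\le1/p\},$$
and its starting point $z_0$ satisfies $|z_0|\le\sqrt\theta\,x$. Stop the curve at a point $z_1$ with $\operatorname{Re}z_1>\theta x$ and $\Phi(\operatorname{Re}z_1)\ge M$. Close it up with its complex conjugate and the two vertical segments through $z_0$ and $z_1$.

On the segment through $z_0$ we have $\log|\mathscr L|\le-\Phi(x)$. On the rest of the closed curve we have $\log|\mathscr L|\le-M$.

If $\theta x$ lies on the closed curve, then $M\le\Phi(\theta x)$ and we are done. Otherwise, each of the two conjugate halves changes the argument about $\theta x$ by the same odd multiple of $\pi$. The winding number is thus non-zero, and $\theta x$ lies in a bounded component of the complement, inside the convex set above.

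The harmonic function $h(z)=2\operatorname{Re}(|z_0|/z)^p$ is positive on that set and at least $1$ on the segment through $z_0$. The maximum principle for the subharmonic function $\log|\mathscr L|+M-(M-\Phi(x))h$ gives
$$M-\Phi(\theta x)\le2\theta^{-p/2}\big(M-\Phi(x)\big).$$
Since $p$ is arbitrary, rearranging proves the claim. ∎

*Proof of Theorem 2.1.* Suppose that $q$ and $\tilde q$ are not proportional. Their ratio is then non-constant on the dense set where both are positive. Choose two points there with different ratios and rescale one of them. This gives $a,b$ and $\theta>1$ with
$$q(a)=\theta^2q(b)>0,\qquad\tilde q(b)=\theta^2\tilde q(a)>0 .$$
Put $s_j=\theta^{j/2}$, $x_j=s_j^2q(b)/2$ and $\tilde x_j=s_j^2\tilde q(a)/2$. The first inequality of Lemma A.1 gives $\Phi(x_{j+1})\le M_a(s_{j-1})$ and $\tilde\Phi(\tilde x_{j+1})\le M_b(s_{j-1})$. The second then gives
$$M_b(s_j)\le M_a(s_{j-1})+o(1)\big(\Phi(x_{j+1})-\Phi(x_j)\big),$$
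$$M_a(s_j)\le M_b(s_{j-1})+o(1)\big(\tilde\Phi(\tilde x_{j+1})-\tilde\Phi(\tilde x_j)\big).$$
Adding these and summing over $j\le J$ yields
$$M_a(s_J)+M_b(s_J)\le O(1)+o\big(\Phi(x_{J+1})+\tilde\Phi(\tilde x_{J+1})\big)\le O(1)+o\big(M_a(s_J)+M_b(s_J)\big).$$
This is impossible, since the left side tends to infinity. ∎

*Proof of Proposition 5.1.* By Theorem 2.1, $\tilde\Sigma=c\Sigma$. Replace $(\tilde X_t,\tilde T)$ by $(\tilde X_{t/c},c\tilde T)$, so that the diffusion matrices agree. Restrict both exponents to the plane of the first two coordinates. There they are $C^1$ and have positive real part away from the origin.

Differentiation gives $\mathscr L'(\psi)\nabla\psi=\tilde{\mathscr L}'(\tilde\psi)\nabla\tilde\psi$. If the two gradients were linearly independent on an open set, then $\mathscr L'(\psi)$ would vanish there. This would make $\psi$ locally constant, a contradiction. So the gradients are everywhere linearly dependent.

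Without common jumps we can write
$$\psi(u,v)=\psi_1(u)+\psi_2(v)+\Sigma_{12}uv,\qquad\tilde\psi-\psi=D_1(u)+D_2(v).$$
Linear dependence then reads
$$D_1'(u)\big(\psi_2'(v)+\Sigma_{12}u\big)=D_2'(v)\big(\psi_1'(u)+\Sigma_{12}v\big).$$
By dominated convergence, $\psi_2'(v)/v\to\Sigma_{22}>0$ and $D_2'(v)/v\to0$ as $v\to\infty$. Dividing by $v$ gives $\Sigma_{22}D_1'(u)=\lim_{v\to\infty}\Sigma_{12}D_2'(v)$, so $D_1'$ is constant. By symmetry, so is $D_2'$.

Letting the argument tend to infinity along each axis shows that the constant vector $(D_1',D_2')$ is parallel to both columns of the invertible block of $\Sigma$. It is therefore zero, and $\psi=\tilde\psi$ on the plane. The identity theorem gives $\mathscr L=\tilde{\mathscr L}$. In the original notation, $c\tilde T$ and $T$ have the same law, and comparing means gives $c=1$. ∎
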